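\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\done}{\hfill$\Diamond$}

\title{Finite Quantization for Twisted $\cN=4$ Gauge Theories on Curved Backgrounds}
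\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We quantize the twists of 4-dimensional $\cN=4$ super Yang--Mills theory in the BV formalism, on curved 4-manifolds, around arbitrary classical solutions, and in families. These are Chern--Simons theories whose source is a supermanifold of dimension $4|5$ with an elliptic homological vector field. We prove that whenever such a source has more odd than even dimensions, all Feynman integrals converge absolutely and their sum satisfies the quantum master equation, for every target. No counterterms are needed. The statement fails when the two dimensions are equal. For the three-parameter family that Elliott, Gwilliam and Williams quantized on $\RR^4$, and for its curved versions, we show further that every loop diagram vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

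Kapustin and Witten \cite{KW} proposed an explanation of the geometric Langlands correspondence through twists of 4-dimensional $\cN=4$ super Yang--Mills theory. Their argument puts the theory on curved 4-manifolds and ranges over moduli spaces of classical solutions, so one would like a construction of the quantum theory that allows both. Elliott, Gwilliam and Williams \cite{EGW} gave a perturbative construction on flat space, in the Batalin--Vilkovisky (BV) formalism of \cite{CosBook,CG2}. Their main theorem is that a three-parameter family containing all the twists has a one-loop exact quantization on $\RR^4$, which extends over a stack $[\fg^*/G]$ of vacua. For the Kapustin--Witten twists they reach other oriented 4-manifolds at the level of observables, by factorization homology.

Our goal is to remove the restrictions on the spacetime, the solution and the family. Each twist is a Chern--Simons theory whose source is a supermanifold with four even and five odd coordinates. The source carries an elliptic homological vector field and an invariant Berezinian, and we call such data an \emph{elliptic background} (Definition~\ref{def:background}). For the Kapustin--Witten twists on an oriented 4-manifold $M$, the source is $T[1]M\times\CC^{0|1}$. For the holomorphic twist it comes from a Calabi--Yau supermanifold of complex dimension $2|3$. The only further input needed for quantization is the inequality $5>4$.

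\begin{theorem}[See Theorem \ref{thm:main}]\label{intro:main}
Every AKSZ theory on an elliptic background of dimension $m|n$ with $n>m$, and every family of such theories, admits a quantization to all orders in $\hbar$. Its effective interaction is a sum of absolutely convergent Feynman integrals, with no counterterms. Given a gauge fixing, it is the only quantization whose effective interaction tends to the classical interaction at short distances. It is independent of the gauge fixing up to coherent homotopy.

In particular, twisted $\cN=4$ gauge theory can be quantized on every elliptic background of dimension $4|5$, on every principal bundle, and around every classical solution.
\end{theorem}

The spacetime need not be compact, K\"ahler or real-analytic, and the theory need not be of cotangent type. In this generality diagrams with any number of loops may occur. For the family studied in \cite{EGW}, none do.

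\begin{theorem}[See Corollary \ref{cor:trees}]\label{intro:trees}
The following theories have tree-level exact quantizations around every classical solution:
\begin{enumerate}
\item the twists with differential $\dd+u\partial_\eps$ on any oriented 4-manifold;
\item the twists with differential $\dbar+t\partial+u\partial_\eps$ on any complex surface;
\item the full three-parameter family on any product of two Riemann surfaces.
\end{enumerate}
\end{theorem}

On flat space we also obtain an explicit algebraic family (Theorem~\ref{thm:vacua}). It lives over a 7-dimensional variety of twists, and its vacua include all commuting triples in $\fg$. Finally, the hypothesis of Theorem~\ref{intro:main} is sharp in the following sense.

\begin{prop}[See Proposition \ref{prop:sharp}]
There is an AKSZ theory on an elliptic background of dimension $4|4$ that has no quantization.
\end{prop}

The proof of Theorem~\ref{intro:main} rests on a power count. Rescale all the relative coordinates of a cluster of vertices, even and odd alike, by $\lambda$. The delta function scales as $\lambda^{n-m}$. A vector field acting on all the vertices at once does not worsen the scaling, so one expects the propagator to scale as $\lambda^{n-m}$ too. A connected cluster with $b_1$ loops then contributes $\lambda^{(n-m)b_1}$, which tends to zero if $n>m$ and $b_1>0$. We construct a propagator with this behavior, up to logarithms, and turn the count into an estimate that also controls subdivergences and the anomaly.

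\begin{remark}
We summarize the closest earlier results. Costello described the holomorphic twist as holomorphic Chern--Simons theory on $\CC^{2|3}$ and studied its quantization by obstruction theory \cite{CosSUSY}. It is stated in \cite[\S3]{CS} that such methods quantize this twist on any complex surface. The vanishing of wheel diagrams for the family of \cite{EGW} on $\CC^2$ is already visible in the anomaly computation of \cite[\S3.2]{EGW}, which builds on \cite{Wil}.

Wang and Williams \cite{WW}, extending \cite{GRW}, prove that topological-holomorphic theories on flat $\RR^{d'}\times\CC^d$ are finite, and anomaly free when $d'\geq2$. Wang and Yan \cite{WY} prove that the regularized Feynman integrals of holomorphic theories on closed real-analytic K\"ahler manifolds converge, though in general not absolutely. They also express the anomaly by boundary integrals. Convergence for topological theories is due to Axelrod--Singer \cite{AS} and Kontsevich \cite{Kon}, and the framing anomalies of such theories are studied in \cite{EG}. Our proofs do not use these results.\done
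\end{remark}

\begin{remark}
Three ideas in the argument are classical. Improved power counting in superspace, and the vanishing of a closed loop of odd delta functions, come from the supergraph method \cite{GRS}. Assigning order one to odd derivatives of a pseudodifferential operator is in the spirit of Getzler's calculus \cite{Get}. The decomposition of a Feynman integral by shortest spanning trees is a version of Hepp's sectors \cite{Hepp}.\done
\end{remark}

\begin{remark}
All statements are perturbative. As in \cite{EGW}, functionals are taken modulo constants, so we make no claim about field-independent ('t~Hooft) anomalies. On curved backgrounds we take the Chern--Simons description as the definition of the twisted theory.\done
\end{remark}

\section{The BV Formalism on an Elliptic Background}

\subsection{Classical Theories}

All vector spaces are complex and $\ZZ/2$-graded, and all commutators are graded. To handle families we work over a \emph{base}. This consists of a manifold $B$, possibly with corners, a locally trivial bundle of finite-dimensional local commutative superalgebras on $B$, and an odd square-zero derivation $\dd_R$ of the algebra $R$ of its sections. Examples are de Rham algebras, Dolbeault algebras, Koszul complexes and truncated Chevalley--Eilenberg algebras.

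Bundles on spacetime may vary over $B$. Sections have coefficients in $R$ and are smooth in $b\in B$, and estimates are locally uniform in $b$. On a first reading one may take $R=\CC$.

\begin{definition}\label{def:background}
Let $M$ be a manifold of dimension $m\ge1$, let $E$ be a complex vector bundle of rank $n$ on $M$, and let $\cA$ be the algebra of sections of $\Lambda E$, with $E$ odd. An \emph{elliptic background} of dimension $m|n$ consists of $M$, $E$ and the following data.
\begin{enumerate}
\item An odd derivation $Q$ of $\cA$ that extends $\dd_R$ and satisfies $Q^2=0$. For $f\in C^\infty(M)$, let $\rho(\dd f)$ be the component of $Qf$ in $E$, modulo the nilpotent elements of $R$. We require $\rho(\xi)\neq0$ for every nonzero real covector $\xi$.
\item A $C^\infty(M)\otimes R$-linear map $\mu$ of parity $n$ from $\cA$ to densities on $M$, such that $(f,g)\mapsto\mu(fg)$ is nondegenerate. We require that $\int_M\mu$, on compactly supported sections, intertwine $Q$ and $\dd_R$.
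\end{enumerate}
\end{definition}

The next definition is a perturbative form of the construction of \cite{AKSZ}.

\begin{definition}\label{def:aksz}
An \emph{AKSZ theory} on an elliptic background consists of the following data.
\begin{enumerate}
\item The $\cA$-module $\cE$ of sections of $\Lambda E\otimes F$, for a super vector bundle $F$ of finite rank, with an odd square-zero operator $Q$ obeying the Leibniz rule over $(\cA,Q)$.
\item A nondegenerate, graded skew-symmetric, $Q$-invariant, $\cA$-bilinear pairing $\kappa\colon\cE\times\cE\to\cA$ such that $\omega=\int_M\mu\circ\kappa$ is odd.
\item An even interaction $I(a)=\sum_{k\geq3}\int_M\mu\big(\Phi_k(a,\dots,a)\big)$, where each $\Phi_k$ is a graded symmetric $\cA$-multilinear form. It must satisfy the classical master equation $QI+\frac12\{I,I\}=0$.
\end{enumerate}
\end{definition}

Thus a vertex involves no derivatives, in either the even or the odd directions.

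\subsection{Quantum Theories}

We use the formalism of \cite[Chapter 5]{CosBook} and \cite[Chapter 7]{CG2}, phrased directly in terms of propagators as in \cite{Li}. A \emph{kernel} is a distributional section on $M\times M$ of the external square of $\Lambda E\otimes F$. The pairing $\omega$ identifies kernels with $R$-linear operators on $\cE$, and the action of $Q$ on kernels with the commutator, up to sign. Let $K_0$ be the kernel of the identity.

For a smooth, symmetric, properly supported even kernel $h$, write $\partial_h$ for contraction with $h$. The renormalization group flow is
\[
W(h,I)=\hbar\log\big(e^{\hbar\partial_h}e^{I/\hbar}\big),
\]
a sum over connected graphs with $h$ on the edges. A smooth, symmetric, properly supported odd kernel $K$ similarly defines a BV Laplacian $\Delta_K$ and a bracket $\{-,-\}_K$. We put
\[
\Theta_K(I)=QI+\tfrac12\{I,I\}_K+\hbar\Delta_KI .
\]
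Signs are normalized so that
\begin{equation}\label{eq:intertwine}
(Q+\hbar\Delta_K)\,e^{\hbar\partial_h}=e^{\hbar\partial_h}\,(Q+\hbar\Delta_{K+Qh}).
\end{equation}
Applying this to $e^{I/\hbar}$ shows that $\Theta_K(W(h,I))$ is the sum over connected graphs with $h$ on the edges, $\Theta_{K+Qh}(I)$ at one marked vertex, and $I$ at the other vertices.

A \emph{propagator} is an even, symmetric, properly supported kernel $P$ of a pseudodifferential operator such that $K_P=K_0-QP$ is smooth. A \emph{class} of propagators is the set of all propagators that differ from a given one by a smooth kernel.

\begin{definition}\label{def:quant}
A \emph{quantization} relative to a class $\cP$ is a collection of even functionals $I[P]=\sum\hbar^iI_{i,k}[P]$, for $P\in\cP$. Here $I_{i,k}[P]$ has polynomial degree $k\geq1$, proper support and smooth first derivative. We require:
\begin{enumerate}
\item $I[P+h]=W(h,I[P])$ for smooth $h$;
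\item the quantum master equation $\Theta_{K_P}(I[P])=0$;
\item any two entries of a point in the support of $I_{i,k}[P]$ are joined by a chain of at most $3i+k$ steps in the support of $P$;
\item modulo $\hbar$, $I[P]$ is the sum over trees with $P$ on the edges and $I$ at the vertices.
\end{enumerate}
\end{definition}

By \eqref{eq:intertwine}, condition (2) holds for all $P\in\cP$ once it holds for one.

\subsection{Gauge Fixing}

\begin{definition}\label{def:gf}
A \emph{gauge fixing} is an odd $R$-linear operator $Q^*$ on $\cE$ such that:
\begin{enumerate}
\item $[[[Q^*,f_1],f_2],f_3]=0$ for all $f_1,f_2,f_3\in\cA$;
\item $Q^*$ is a first order differential operator on $M$, whose symbol is $-i$ times contraction with some $\rho^*(\xi)\in E^*$, and $\operatorname{Re}\langle\rho^*(\xi),\rho(\xi)\rangle>0$ for $\xi\neq0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gf}
Gauge fixings form a nonempty convex set. For each of them, $D=[Q,Q^*]$ is an $R$-linear elliptic operator of order two. If $G_D$ is a properly supported parametrix for $D$, then the symmetrized kernel of $H=Q^*G_D$ is, up to sign, a propagator. Its class $\cP(Q^*)$ depends only on $Q^*$.
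\end{lemma}

\begin{proof}
Convexity is clear. Choose local coordinates $x^j$ and a local frame $\theta^a$ of $E$, and write $\rho(\xi)=\xi_j\rho^j_a\theta^a$. Then $-\sum\overline{\rho^j_a}\,\partial_{x^j}\partial_{\theta^a}$ is a local gauge fixing, and these can be glued with a partition of unity.

The operator $D$ is $R$-linear because $[Q,-]$ preserves $R$. Its symbol is multiplication by the contraction of $\rho^*(\xi)$ with $\xi_jQx^j$. This is $\langle\rho^*(\xi),\rho(\xi)\rangle$ plus a nilpotent element, so it is invertible. Hence $D$ has an $R$-linear parametrix $G_D$ of order $-2$, unique modulo smoothing operators.

Since $[Q,D]=0$, the operator $[Q,G_D]$ is smoothing. Therefore $[Q,H]\equiv DG_D\equiv1$ modulo smoothing operators. This relation survives symmetrization, because $K_0$ is symmetric.
\end{proof}

\begin{remark}\label{rmk:CG}
Suppose also that $Q^*$ is self-adjoint and of square zero, and that $D$ is a generalized Laplacian. Then $Q^*$ is a gauge-fixing operator in the sense of \cite{CG2}, and the propagators used there lie in $\cP(Q^*)$. A quantization relative to $\cP(Q^*)$ thus restricts to a quantum field theory in that sense, and the main construction of \cite{CG2} gives its factorization algebra of observables.\done
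\end{remark}

\section{Twisted $\cN=4$ Theories on 4-Manifolds}\label{sec:twists}

Let $G$ be a complex Lie group whose Lie algebra $\fg$ has a nondegenerate invariant symmetric pairing. For example, $G$ may be reductive. Given an elliptic background with $n$ odd and a principal $G$-bundle, let $F$ be the adjoint bundle with its parity reversed. Choose a square-zero lift of $Q$ to $\cE$ that preserves the bracket and the pairing $\kappa$. Then
\[
I(a)=\frac16\int_M\mu\big(\kappa(a,[a,a])\big)
\]
defines an AKSZ theory, namely Chern--Simons theory. In dimension $4|5$ we call it a \emph{twisted $\cN=4$ theory}.

If $a_0$ solves the equation of motion $Qa_0+\frac12[a_0,a_0]=0$, then $Q+[a_0,-]$ is another such lift. A statement about all of these theories therefore applies to the expansion around every solution. Taking $a_0$ to be defined over $R$, it also applies to every family of solutions.

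\begin{example}\label{ex:EGW}
Let $\cA=\Omega^\bullet(M)[\eps]$, where $M$ is an oriented 4-manifold and $\eps$ is odd. Let $\mu$ extract the top-degree part of the coefficient of $\eps$. For $M=\CC^2$ and
\[
Q=\dbar+t_1\partial_1+t_2\partial_2+u\partial_\eps,\qquad \partial_i=\dd z_i\,\partial_{z_i},
\]
we obtain the three-parameter family of twists of \cite[\S10.3]{ESW}, which is the one quantized in \cite{EGW}. The same formula makes sense on any product of Riemann surfaces. When $t_1=t_2$ it makes sense on any complex surface. When $t_1=t_2\ne0$, rescaling the $\dd z_i$ turns it into the form $\dd+u\partial_\eps$, which makes sense on any oriented 4-manifold. In every case $\rho(\xi)$ has a nonzero component in $T^*M\otimes\CC$ for $\xi\neq0$.
\end{example}

\begin{example}\label{ex:V}
Let $X$ be a complex surface, and let $V$ be a holomorphic bundle of rank three with an isomorphism $\Lambda^3V\cong K_X$. Take $\cA=\Omega^{0,\bullet}(X,\Lambda V)$, and let $\mu$ be the projection to $\Omega^{0,2}(X,\Lambda^3V)$. Take $Q=\dbar+Y$, where $Y$ is any odd, square-zero, divergence-free holomorphic derivation of $\Lambda V$. This background is elliptic because $\rho(\xi)$ has the component $\xi^{0,1}$.

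The choice $V=\Omega^1_X\oplus\mathcal O_X$ recovers the complex cases of Example~\ref{ex:EGW}. On $\CC^2$, the choice $Y=z_2\partial_\eps$ is a superconformal deformation of the kind studied in \cite{SW,BGWW}. One may also take $V$ indecomposable and let $Y$ be contraction with any holomorphic section of $V^*$.
\end{example}

\begin{remark}
In these examples the Hermitian adjoints $\dd^*$ and $\dbar^*$ are gauge fixings. Indeed, in a unitary frame they are sums of terms of the forms $\partial_\theta\partial_x$, $\theta\partial_\theta\partial_\theta$ and $\partial_\theta$. Suppose the solution has an underlying flat, respectively holomorphic, bundle, and choose the metrics compatibly with the pairing. Then Remark~\ref{rmk:CG} applies.\done
\end{remark}

\begin{remark}
The construction of Example~\ref{ex:V} in complex dimension $d|N$ gives a background of dimension $2d|(d+N)$. Our hypothesis $n>m$ then reads $N>d$. It holds for $\CC^{2|3}$, and also for super twistor space, which has dimension $3|4$.\done
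\end{remark}

\section{Convergence and Anomaly Vanishing}\label{sec:main}

Throughout this section we fix an AKSZ theory with
\[
\nu=n-m\geq1,
\]
and a gauge fixing $Q^*$. Embed $M$ properly in a Euclidean space and write $\|x-y\|$ for the resulting distance. Choose a smooth function $\psi\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\lambda\le1$, set
\[
\psi_\lambda(x,y)=\psi\big(\|x-y\|^2/\lambda^2\big).
\]
If $P$ is a propagator, then $\psi_\lambda P$ is smooth, and $(1-\psi_\lambda)P$ is a propagator in the same class supported near $x=y$. The word \emph{admissible} below refers to bounds stated in Definition~\ref{def:adm}.

\begin{theorem}\label{thm:main}
The class $\cP(Q^*)$ contains admissible propagators. There is a quantization relative to $\cP(Q^*)$ with the following properties.
\begin{enumerate}
\item For every admissible $P\in\cP(Q^*)$,
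\[
I[P]=\sum_\Gamma\frac{\hbar^{b_1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\,W_\Gamma(P,I).
\]
The sum runs over connected graphs with at least one leg and no self-loops. Each Feynman weight $W_\Gamma(P,I)$ is an absolutely convergent integral.
\item For every admissible $P\in\cP(Q^*)$, each Taylor component of $I[(1-\psi_\lambda)P]$ tends to that of $I$ as $\lambda\to0$. No other quantization relative to $\cP(Q^*)$ has this property.
\item Any gauge fixings $Q_0^*,\dots,Q_k^*$ determine a quantization over $R\otimes\Omega^\bullet(\Delta^k)$. These are compatible with restriction to faces, and at the vertices they give the quantizations attached to the $Q_j^*$.
\end{enumerate}
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item We show that the propagator satisfies bounds in which even and odd relative coordinates have the same weight.
\item We deduce a pointwise bound on the integrand of any graph.
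\item We remove the cutoff and obtain the effective interactions.
\item We use the same bound to show that the anomaly vanishes.
\end{enumerate}

\subsection{Admissible Propagators}

A \emph{chart} will mean an open set $U\subset M$, identified with an open subset of $\RR^m$ of diameter at most $1$, over which all our bundles are trivialized after shrinking $B$. We allow $U$ to be disconnected, so every finite subset of $M$ lies in a chart.

Let $(x,\theta)$ and $(y,\theta')$ be the coordinates on the two factors of $U\times U$, and put
\[
w=x-y,\qquad \eta=\theta-\theta',\qquad r=|w|.
\]
By the \emph{diagonal} we mean the locus $w=\eta=0$. A kernel has a unique expansion
\[
k=\sum_{J\subset\{1,\dots,n\}}k_J\,\eta^J ,
\]
where $k_J$ depends on $(x,w,b)$ and polynomially on $\theta$. We write $k_\tp$ for the coefficient with $|J|=n$. All bounds below are uniform on compact subsets of $U\times U\times B$.

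\begin{definition}\label{def:adm}
A kernel $k$ has \emph{scaling order} $a$ if it is smooth for $x\neq y$ and, in every chart and for all $\alpha,\beta,J$,
\[
|\partial_{x,b}^\alpha\partial_w^\beta k_J|\lesssim r^{a-|J|-|\beta|}\qquad(r>0).
\]
It is \emph{admissible} if it is locally integrable and if, for every $\tau>0$, it has scaling order $\nu-\tau$ and satisfies
\[
|\partial_{x,b}^\alpha\partial_w^\beta k_J|\lesssim r^{1-m-\tau-|\beta|}\qquad\text{for all }\alpha,\beta,J.
\]
\end{definition}

For $|J|<n$, the last bound already follows from the scaling order.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item Both conditions are independent of the chart. They are preserved by exchanging the two factors and by multiplication by smooth functions.
\item They are preserved by multiplication by $\psi_\lambda$, with constants independent of $\lambda$.
\item If $k$ has scaling order $a$, then so does $Qk$, with constants controlled by those of $k$.
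\item A smooth kernel of positive scaling order vanishes on the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Scaling orders add under multiplication. A smooth function has scaling order $0$, and it has scaling order $1$ if it vanishes on the diagonal. The operators $\partial_x,\partial_b,\partial_\theta$ preserve scaling order, while $\partial_w$ and $\partial_\eta$ lower it by at most one.

A change of chart, or the exchange of factors, replaces $w$ by $A(x,w)w$ with $A$ smooth and invertible near $w=0$. It replaces $\eta$ by smooth functions that vanish on the diagonal. This proves (1). The function $\|x-y\|^2$ is smooth, vanishes to second order at $w=0$, and is comparable to $r^2$. So $\psi_\lambda$ has scaling order $0$ uniformly in $\lambda$, which proves (2).

Put $p^j=Qx^j$ and $q^a=Q\theta^a$. Up to multiplication by a smooth matrix, $Q$ acts on kernels by
\[
\dd_R+p^j\partial_{x^j}+q^a\partial_{\theta^a}
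+\big(p^j(x,\theta)-p^j(y,\theta')\big)\partial_{w^j}
+\big(q^a(x,\theta)-q^a(y,\theta')\big)\partial_{\eta^a}.
\]
The last two coefficients vanish on the diagonal, which proves (3). For (4), the restriction of $k$ to the diagonal is $k_\emptyset(x,0)$, and $k_\emptyset=O(r^a)$.
\end{proof}

\begin{prop}\label{prop:adm}
The class $\cP(Q^*)$ contains an admissible propagator.
\end{prop}

\begin{proof}
Write $A^{(j)}$ for any $j$-fold iterated commutator of an operator $A$ with elements of $\cA$. We first show that $H^{(j)}$ has order at most $-j$, where $H=Q^*G_D$.

Since $[Q,f]=Qf$ lies in $\cA$, the Jacobi identity and Definition~\ref{def:gf}(1) give $D^{(3)}=0$. As $C^\infty(M)\subset\cA$, it follows that $D^{(j)}$ and $(Q^*)^{(j)}$ are differential operators of order at most $2-j$. Modulo smoothing operators we have $[G_D,f]\equiv-G_D[D,f]G_D$. Hence $G_D^{(j)}$ is congruent to a sum of products
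\[
\pm\, G_DD^{(j_1)}G_D\cdots D^{(j_l)}G_D,\qquad j_1+\dots+j_l=j .
\]
Each has order at most $-2(l+1)+\sum_i(2-j_i)=-2-j$. The Leibniz rule now gives the claim. In addition, $H$ itself has order at most $-1$.

In a chart, write $H=\sum_LH_L\partial_\theta^L$, where each $H_L$ is a matrix of pseudodifferential operators in $x$ with coefficients polynomial in $\theta$. This expansion is unique. The iterated commutator of $H$ with the $\theta^a$, for $a\in L$, has $\pm H_L$ as its term free of $\partial_\theta$. Therefore
\[
\operatorname{ord}H_L\leq-\max(|L|,1).
\]
With respect to the Berezin integral in $\theta'$, the operator $\partial_\theta^L$ has kernel $\pm\eta^J$, where $J$ is the complement of $L$. So the coefficient $k_J$ of the kernel of $H$ is the kernel of an operator of order $-j$, with $j=\max(n-|J|,1)$. In particular it is locally integrable.

We recall the standard estimate \cite[Chapter VI, \S4]{Stein}. The kernel of an operator of order $d$ on $\RR^m$ is smooth for $w\neq0$, and
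\[
|\partial_x^\alpha\partial_w^\beta k|\lesssim r^{-m-d-|\beta|}\qquad\text{whenever } m+d+|\beta|>0 .
\]
If $m+d+|\beta|<0$, this derivative is continuous, being the Fourier transform of an integrable symbol. Derivatives in $b$ do not raise the order.

Apply this with $d=-j+\tau$, where $0<\tau<1$. If $j\leq m$, we obtain
\begin{equation}\label{eq:kJ}
|\partial_{x,b}^\alpha\partial_w^\beta k_J|\lesssim r^{j-m-\tau-|\beta|}
\end{equation}
for all $\beta$. If $j>m$, we obtain \eqref{eq:kJ} for $|\beta|\geq j-m$. In that case we subtract from $k_J$ its Taylor polynomial at $w=0$ of degree $j-m-1$, whose coefficients are smooth in $(x,b)$. Since $r^{-\tau}$ is integrable along rays, repeated integration along rays gives \eqref{eq:kJ} for the remaining $\beta$.

The bounds \eqref{eq:kJ} are exactly those of Definition~\ref{def:adm}. Passing from the coordinate Berezin integral to the pairing $\omega$ multiplies the kernel by a smooth matrix. So in each chart the kernel of $H$ is the sum of an admissible kernel and a smooth one. Glue the smooth parts with a partition of unity near $x=y$, and subtract the result. Then symmetrize and multiply by $1-\psi_1$. By Lemma~\ref{lem:order} this yields an admissible element of $\cP(Q^*)$.
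\end{proof}

\subsection{Power Counting}

Let $\Gamma$ be a graph with $N$ vertices, and label its edges by smooth kernels $k_e$. Give the vertex $v$ the coordinates $(x_v,\theta_v)$. Since the $\Phi_k$ are $\cA$-multilinear, the weight of $\Gamma$ is computed as follows. Evaluate each $k_e$ at the coordinates of the ends of $e$, and form the product $\prod_ek_e$. Contract it with a smooth section built from the external fields, the $\Phi_k$ and $\mu$. Then integrate over all the $x_v$ and $\theta_v$.

In particular, a self-loop only involves the restriction of its kernel to the diagonal. If $\Gamma$ is connected and has a leg, the integrand has compact support, because the kernels are properly supported and the external fields are compactly supported. By a partition of unity on $M^N$, we may assume that all the $x_v$ lie in one chart. We write $w_e,\eta_e,r_e$ for the relative coordinates along $e$.

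\begin{lemma}\label{lem:power}
Let $\Gamma$ be connected, with $N$ vertices and no self-loops. Put $\delta=1/(2N)$ and let $0<\tau\leq\delta/4$. Suppose that for each edge there are $C_e>0$ and $\gamma_e\in[0,\delta]$ with
\[
|k_{e,J}|\leq C_e\,r^{\nu-\tau-|J|}\ \text{ for all }J,\qquad
|k_{e,\tp}|\leq C_e\,r^{\gamma_e-\tau-m}.
\]
Consider a configuration with all $r_e>0$, and let $T\subset\Gamma$ be a spanning tree minimizing $\sum_{f\in T}r_f$. Then every coefficient of $\prod_ek_e$, as a polynomial in the $\theta_v$, is bounded by
\[
C\prod_eC_e\,r_e^{\gamma_e}\ \prod_{f\in T}r_f^{-m-\tau},
\]
where $C$ depends only on $\Gamma$ and the ranks of the bundles.
\end{lemma}

\begin{proof}
We may take all $C_e=1$. Put $a=\nu-\tau$. Choose a vertex $v_0$, and use $\theta_{v_0}$ and the $\eta_f$, for $f\in T$, as odd coordinates.

For $e\notin T$, let $T(e)$ be the path in $T$ joining the ends of $e$. Then $\eta_e=\sum_{f\in T(e)}\pm\eta_f$. Moreover $r_f\leq r_e$ for $f\in T(e)$, since otherwise exchanging $f$ for $e$ would shorten $T$. For $f\in T$ define
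\[
s_f=\min\big(\{1\}\cup\{r_e: e\notin T,\ f\in T(e)\}\big).
\]
Then $r_f\leq s_f\leq1$.

Every $\theta_v$, and every $\eta_e/r_e$ with $e\notin T$, is a linear combination of $\theta_{v_0}$ and the $\eta_f/s_f$ with coefficients at most $1$ in absolute value. Consequently $\prod_{e\notin T}k_e$ is $\prod_{e\notin T}r_e^a$ times a polynomial in $\theta_{v_0}$ and the $\eta_f/s_f$ with bounded coefficients. Likewise, for $f\in T$, each $k_{f,J}$ is such a polynomial multiplied by its assumed bound.

Expand $\prod_{f\in T}k_f$ and consider the term containing $\prod_f\eta_f^{J_f}$. The vector $\eta_f$ has only $n$ components, and they are odd. So a nonzero monomial of the full product takes at most $n-|J_f|$ further components of $\eta_f$, each at the cost of a factor $s_f^{-1}$. If $|J_f|<n$, the total factor attached to $f$ is at most
\[
r_f^{a-|J_f|}s_f^{-(n-|J_f|)}=r_f^{a-n}(r_f/s_f)^{n-|J_f|}\leq r_f^{-m-\tau}(r_f/s_f)^{\gamma_f}.
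\]
If $|J_f|=n$, it is at most $r_f^{\gamma_f-m-\tau}$, which obeys the same bound.

Finally, each $s_f$ is either $1$ or some $r_e$ with $e\notin T$. Hence
\[
\prod_{f\in T}s_f^{-\gamma_f}\leq\prod_{e\notin T}r_e^{-\delta(N-1)}.
\]
An edge $e\notin T$ therefore retains the exponent
\[
a-\delta(N-1)\geq1-\tau-\tfrac12+\delta\geq\gamma_e .
\]
This is where we use $\nu\geq1$.
\end{proof}

\begin{corollary}\label{cor:L1}
For admissible kernels $k_e$ on any graph without self-loops, $\prod_ek_e$ is locally integrable on $M^N$. The same holds for its derivatives in $b$ and under simultaneous translation of all the $x_v$ in a chart.
\end{corollary}

\begin{proof}
We may treat each connected component separately. Apply Lemma~\ref{lem:power} with all $\gamma_e=\delta$. The product is bounded by a constant times
\[
\sum_T\prod_{f\in T}r_f^{\delta-\tau-m},
\]
with the sum over all spanning trees. Each summand is integrable in the coordinates $x_{v_0}$ and $w_f$, since $\delta>\tau$. The derivatives in question act on each $k_e$ by $\partial_{x,b}$ at fixed $w$, and this preserves admissibility.
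\end{proof}

\subsection{The Effective Collection}

Fix an admissible $P_0\in\cP(Q^*)$. For $P=P_0+h$ with $h$ smooth, define
\begin{equation}\label{eq:defI}
I[P]=\lim_{\lambda\to0}W(\psi_\lambda P_0+h,I).
\end{equation}

\begin{prop}\label{prop:eff}
The limit exists, together with its derivatives in $b$. It satisfies every requirement of Definition~\ref{def:quant} except possibly the quantum master equation. For admissible $P$, it is given by the formula of Theorem~\ref{thm:main}(1).
\end{prop}

\begin{proof}
Only finitely many graphs contribute to each $I_{i,k}$, and each has at most $3i+k-3$ edges. Expand each edge as $\psi_\lambda P_0+h$. Terms with $\psi_\lambda P_0$ on a self-loop vanish. In every other term, the edges labelled $\psi_\lambda P_0$ form a subgraph without self-loops, and the remaining factors are smooth. Corollary~\ref{cor:L1} and dominated convergence show that the limit exists.

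The limit is the integral with $P$ on the ordinary edges and the restriction of $h$ to the diagonal on the self-loops. This description gives proper support and conditions (3) and (4). If $P$ is admissible, then $h$ is smooth and of positive scaling order. By Lemma~\ref{lem:order}(4) it vanishes on the diagonal, so the self-loops drop out. For the same reason, $I[P]$ does not depend on the choice of $P_0$.

To check that the first derivative is smooth, remove a leg at a vertex $v_0$, and use the coordinates $x_{v_0}$ and $x_v-x_{v_0}$. In these coordinates $\partial_{x_{v_0}}$ is the simultaneous translation of Corollary~\ref{cor:L1}. The majorant found there does not depend on $x_{v_0}$. We may therefore differentiate under the integral over the other variables any number of times.

For condition (1), let $h'$ be smooth and start from
\[
W\big(h',W(\psi_\lambda P_0+h,I)\big)=W(\psi_\lambda P_0+h+h',I).
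\]
Each Taylor component of $W(h',-)$ is a finite sum of tensor products of components of its argument, contracted with smooth properly supported kernels. The components of the argument converge as distributions, with supports in a fixed proper set. So we may pass to the limit.
\end{proof}

\subsection{The Quantum Master Equation}

\begin{prop}\label{prop:qme}
The functionals \eqref{eq:defI} satisfy the quantum master equation.
\end{prop}

\begin{proof}
It suffices to treat $P=P_0$. Put $K=K_P$ and
\[
K_\lambda=K+Q(\psi_\lambda P)=K_0-Q\big((1-\psi_\lambda)P\big).
\]
This kernel is smooth. It equals $K$ where $\|x-y\|<\lambda$, and it vanishes where $\|x-y\|>2\lambda$. Away from $x=y$ it equals $-Q((1-\psi_\lambda)P)$. By Lemma~\ref{lem:order}, it therefore has scaling order $\nu-\tau$ uniformly in $\lambda$, for every $\tau>0$.

We draw two conclusions. First, $K_\lambda$ vanishes on the diagonal, so $\Delta_{K_\lambda}I=0$. Second, for $0<\tau<1$,
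\begin{equation}\label{eq:Ktop}
|K_{\lambda,\tp}|\lesssim\lambda^{-2\tau}r^{\tau-m}.
\end{equation}
Indeed, where $\|x-y\|\geq\lambda$ this follows from the bound $r^{-m-\tau}$. Elsewhere $K_\lambda=K$ is bounded.

The first conclusion and the classical master equation give
\[
\Theta_{K_\lambda}(I)=\tfrac12\{I,I\}_{K_\lambda}-\tfrac12\{I,I\}_{K_0}.
\]
By \eqref{eq:intertwine}, $\Theta_K(W(\psi_\lambda P,I))$ is then a sum over connected graphs with one marked edge $e$ that is not a self-loop. The marked edge carries $K_\lambda-K_0$, and the other edges carry $\psi_\lambda P$. Graphs with a self-loop contribute zero. As in Proposition~\ref{prop:eff}, $\Theta_K(W(\psi_\lambda P,I))$ converges to $\Theta_K(I[P])$. It remains to show that the weight of each marked graph tends to zero.

Fix such a graph $\Gamma$, with $N$ vertices and $\ell$ edges, and fix the external fields. Let $\langle L,\sigma\rangle$ denote its weight with $L$ on the marked edge and $\psi_\sigma P$ on the others. Choose
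\[
\delta=\frac1{2N},\qquad c=\frac1{4(m+1)\ell},\qquad 0<\tau<\frac{c\delta}4,\qquad\sigma=\lambda^c\geq\lambda .
\]
We split the weight into three parts:
\[
\langle K_\lambda-K_0,\lambda\rangle
=\big(\langle K_\lambda,\lambda\rangle-\langle K_\lambda,\sigma\rangle\big)
+\langle K_\lambda-K_0,\sigma\rangle
+\big(\langle K_0,\sigma\rangle-\langle K_0,\lambda\rangle\big).
\]

\emph{The first part.} Its integrand is $K_\lambda(e)\prod_{e'\neq e}P(e')$ times a function bounded by $1$. That function is supported where $r_{e'}\lesssim\sigma$ for some $e'\neq e$. Apply Lemma~\ref{lem:power} with $\gamma_{e'}=\delta$ on the unmarked edges. On the marked edge use \eqref{eq:Ktop}, so that $\gamma_e=2\tau$ and $C_e\lesssim\lambda^{-2\tau}$. Extract the factor $r_{e'}^{\delta/2}\lesssim\sigma^{\delta/2}$ from a short edge. Every tree edge still has exponent at least $\tau-m$, so what remains is integrable. The first part is therefore
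\[
O(\lambda^{-2\tau}\sigma^{\delta/2})=O(\lambda^{c\delta/2-2\tau}),
\]
which tends to zero.

\emph{The second part.} Here $K_\lambda-K_0=-Q((1-\psi_\lambda)P)$, and $Q$ is a first order operator. By admissibility, $(1-\psi_\lambda)P$ and its derivatives in $b$ have local $L^1$ norm $O(\lambda^{1/2})$. Each factor $\psi_\sigma P$ has local $C^1$ norm $O(\sigma^{-m-1})$. Integrating by parts, we find that the second part is
\[
O(\lambda^{1/2}\sigma^{-(m+1)\ell})=O(\lambda^{1/4}).
\]

\emph{The third part.} The kernel $K_0$ is the delta function of the diagonal tensored with the inverse of $\kappa$. So $\langle K_0,\sigma\rangle$ is a weight of the contracted graph $\Gamma/e$, and the merged vertex again carries an $\cA$-multilinear form. If $\Gamma/e$ has a self-loop, this weight is zero for every $\sigma$. Otherwise it has a limit as $\sigma\to0$, by Corollary~\ref{cor:L1}. In either case the third part tends to zero.
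\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:adm}, \ref{prop:eff} and \ref{prop:qme} give the quantization and property (1).

If $P$ is admissible, so is $(1-\psi_\lambda)P$. By (1) and dominated convergence, every graph with at least one edge contributes $o(1)$ to $I[(1-\psi_\lambda)P]$. This gives the limit in (2).

Suppose that $I'$ is a different quantization with the same limit. Let $(i,k)$ be the lexicographically least pair with $I_{i,k}\neq I'_{i,k}$. For any functional $S$ that is at least cubic modulo $\hbar$, the difference $W(h,S)_{i,k}-S_{i,k}$ involves only lexicographically smaller components of $S$. Hence $I_{i,k}[P]-I'_{i,k}[P]$ is independent of $P$. Evaluating it on $(1-\psi_\lambda)P$ and letting $\lambda\to0$ shows that it vanishes, a contradiction.

For (3), extend the base to $R\otimes\Omega^\bullet(\Delta^k)$, and add the de Rham differential of the simplex to $Q$. If $s_j$ are the barycentric coordinates, then $\sum s_jQ_j^*$ is a gauge fixing over this base. Apply the construction to it. Restriction to a face preserves parametrices, admissibility and the formula in (1), which gives the compatibility.
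\end{proof}

\section{Tree-Level Exactness, Vacua and Framings}

\subsection{Vanishing of Loops}

We keep the assumption $n>m$. Suppose that $E=E'\oplus\CC\eps$ for a global section $\eps$. Call a kernel \emph{$\eps$-linear} if it is divisible by $\eps-\eps'$, where $\eps'$ denotes $\eps$ on the second factor. This holds exactly when the corresponding operator commutes with multiplication by $\eps$.

\begin{theorem}\label{thm:trees}
Suppose that $Q\eps\in R$, and that the component of $\rho(\xi)$ in $E'$ is nonzero for every $\xi\neq0$. Then there are gauge fixings $Q^*$ that commute with $\eps$. For any of them, $\cP(Q^*)$ contains admissible $\eps$-linear propagators. For every $\eps$-linear $P\in\cP(Q^*)$, the effective interaction $I[P]$ is the sum over trees. In particular it does not depend on $\hbar$.
\end{theorem}

\begin{proof}
In the construction of Lemma~\ref{lem:gf}, use only a frame of $E'$. This gives a gauge fixing that commutes with $\eps$. For any such $Q^*$ we have $[D,\eps]=\pm[Q^*,Q\eps]=0$. So $D=D_0+\eps D_1$, where $D_0$ and $D_1$ act on sections of $\Lambda E'\otimes F$ and $D_0$ is elliptic. If $G_0$ is a parametrix for $D_0$, then $G_0-G_0\eps D_1G_0$ is a parametrix for $D$ that commutes with $\eps$.

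The kernel of $H$ is therefore $\eps$-linear. In a frame of $E$ containing $\eps$, the Taylor subtraction of Proposition~\ref{prop:adm} acts separately on each $k_J$, so it preserves this property. So do the remaining steps of that proof. We obtain an admissible $\eps$-linear propagator $P_0$.

If $P=P_0+h$ is $\eps$-linear, so is $\psi_\lambda P_0+h$. The integrand of a graph with a cycle through the vertices $v_1,\dots,v_l$ is then divisible by
\[
(\eps_{v_1}-\eps_{v_2})(\eps_{v_2}-\eps_{v_3})\cdots(\eps_{v_l}-\eps_{v_1}).
\]
These factors are odd and sum to zero, so their product vanishes. Only trees contribute to \eqref{eq:defI}.
\end{proof}

\begin{corollary}\label{cor:trees}
Every theory of Example~\ref{ex:EGW} has a tree-level exact quantization, on every principal bundle and around every classical solution. The same holds in families.
\end{corollary}

\begin{proof}
Take $E'=T^*M\otimes\CC$ and note that $Q\eps=u$. The hypotheses of Theorem~\ref{thm:trees} concern only the background, so the bundle and the solution play no role.
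\end{proof}

\begin{remark}
This does not say that the observables are undeformed. Their differential still contains the BV Laplacian, and an observable need not come from an $\cA$-multilinear form. Loop corrections of this kind are computed in \cite{BK}.\done
\end{remark}

\subsection{An Algebraic Family over the Vacua}

Consider Example~\ref{ex:V} with $X=\CC^2$ and $V$ trivial, with frame $\theta^1,\theta^2,\theta^3$. Let $\mathcal Z$ be the affine scheme of triples $(\mathbf t,\mathbf u,\varphi)$ with
\[
\mathbf t\in\operatorname{Hom}(\CC^3,\CC^2),\qquad \mathbf u\in\CC^3,\qquad \varphi\in(\Lambda[\theta^1,\theta^2,\theta^3]\otimes\fg)^{\mathrm{odd}},
\]
subject to
\[
\mathbf t\mathbf u=0,\qquad \mathbf u^a\partial_{\theta^a}\varphi+\tfrac12[\varphi,\varphi]=0 .
\]
These equations ensure that the operator
\[
Q=\dbar+Y,\qquad Y=\mathbf t^i_a\theta^a\partial_{z_i}+\mathbf u^a\partial_{\theta^a}+[\varphi,-],
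\]
has square zero. The pairs $(\mathbf t,\mathbf u)$ form a 7-dimensional variety. It contains the twists of Example~\ref{ex:EGW}, with $\theta^1=\dd z_1$, $\theta^2=\dd z_2$ and $\theta^3=\eps$.

For $\mathbf u=0$ we may take $\varphi=\theta^aX_a$ for any commuting triple $X_1,X_2,X_3\in\fg$. These are the vacua of the untwisted theory \cite{VW}. The vacua of \cite{EGW} correspond to $\varphi=\eps X_3$.

\begin{theorem}\label{thm:vacua}
There are a $G$-invariant propagator $P$ and a $G$-invariant, tree-level effective interaction $I[P]$, both constant on $\mathcal Z$, that satisfy the quantum master equation over the ring of functions on $\mathcal Z$. They define an algebraic family of quantum field theories over $[\mathcal Z/G]$.
\end{theorem}

\begin{proof}
Use the flat gauge fixing $\dbar^*$. It anticommutes with $Y$, so $D$ is a constant multiple of the flat Laplacian. The class $\cP(\dbar^*)$ therefore contains a constant multiple $P$ of the cut-off Bochner--Martinelli kernel
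\[
(1-\psi_1)\,\frac{\bar w_1\,\dd\bar w_2-\bar w_2\,\dd\bar w_1}{|w|^4}\;\prod_{a=1}^3(\theta^a-\theta'^a)\otimes\mathrm{Cas}.
\]
Here $w=z-z'$, and $\mathrm{Cas}\in\fg\otimes\fg$ is inverse to the pairing. This propagator is admissible and $\theta^3$-linear. By Theorems \ref{thm:main} and \ref{thm:trees}, $I[P]$ is the sum over trees and solves the quantum master equation for the differential $\dbar$.

The kernel $P$ is invariant under $G$ and under simultaneous translation of the two points in $z$ or in $\theta$. It is also annihilated by each $\theta^a-\theta'^a$. Hence $YP=0$, and $K_P$ is constant on $\mathcal Z$. The operator $Y$ preserves $I$, so it annihilates the weight of each tree. Thus $YI[P]=0$ identically in $(\mathbf t,\mathbf u,\varphi)$, and the quantum master equation holds for $\dbar+Y$. The renormalization group flow supplies the interactions for the other propagators.
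\end{proof}

\begin{remark}
When $u\neq0$ and $X_3\ne0$, the field $\eps X_3$ is not a classical solution. On that locus \cite[\S4.2]{EGW} uses a separate prescription, and identifies the result with the theory for the centralizer of $X_3$ at the trivial vacuum. Our family is supported on actual solutions. Translation-invariant solutions with components along $\dd\bar z_i$ are not in $\mathcal Z$, but they are covered by Theorem~\ref{thm:trees}.\done
\end{remark}

\subsection{Framings}

Symmetries can be included by enlarging the base. Let $\mathfrak h$ be a finite-dimensional Lie algebra of vector fields on an oriented 4-manifold $M$. Let $\mathfrak h_{\mathrm{dR}}=(\mathfrak h[1]\to\mathfrak h)$ act on forms by contractions and Lie derivatives. Write $R_k$ for the Chevalley--Eilenberg algebra of $\mathfrak h_{\mathrm{dR}}$ modulo the $k$-th power of its augmentation ideal.

\begin{corollary}\label{cor:framing}
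Couple the twist with differential $\dd+u\partial_\eps$, on the trivial $G$-bundle over $M$, to $\mathfrak h_{\mathrm{dR}}$. The coupled theory has tree-level exact quantizations over all the $R_k$, compatible with the maps $R_{k+1}\to R_k$.
\end{corollary}

\begin{proof}
Contractions and Lie derivatives are derivations of $\cA$ that preserve $\int_M\mu$ and annihilate $\eps$. Adding them to $Q$, with the generators of $R_k$ as coefficients, gives an elliptic background over $R_k$. The map $\rho$ is unchanged because these coefficients are nilpotent. Apply Theorem~\ref{thm:trees} with $Q^*=\dd^*$. Compatibility follows from the formula in Theorem~\ref{thm:main}(1).
\end{proof}

For $M=\RR^4$ and $\mathfrak h=\mathfrak{iso}(4)$, this is a form of the vanishing of the framing anomaly of \cite[\S5]{EGW}, with the background fields included in the free differential. Here the vector fields need not preserve a metric or a complex structure.

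\section{The Borderline Dimension}

We close by showing that the hypothesis $n>m$ cannot be weakened to $n\geq m$. The obstruction is the familiar unimodularity condition for BF theory; see for instance \cite{Mnev}.

Let $M$ be a closed oriented 4-manifold. Then $\cA=\Omega^\bullet(M)$, with $Q=\dd$, is an elliptic background of dimension $4|4$. For a finite-dimensional Lie algebra $\mathfrak a$, BF theory is the AKSZ theory with
\[
F=\Pi\mathfrak a\oplus\mathfrak a^*,\qquad I(\alpha,\beta)=\frac12\int_M\langle\beta,[\alpha,\alpha]\rangle .
\]

\begin{prop}\label{prop:sharp}
If $\chi(M)\neq0$ and $\mathfrak a$ is not unimodular, then this theory has no quantization relative to any class of propagators.
\end{prop}

\begin{proof}
Suppose that $\{I[P]\}$ is a quantization. Consider the terms of the quantum master equation that have order $\hbar$ and are linear in the fields. The bracket of $I_{0,k}$ with $I_{1,l}$ has degree $k+l-2\geq2$, so it does not contribute. Since $I_{0,3}[P]=I$, we obtain
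\[
QI_{1,1}[P]+\Delta_{K_P}I=0 .
\]
Evaluate this on a constant field $\alpha=c\in\mathfrak a$. The first term vanishes because $\dd c=0$. The second is a nonzero constant times the supertrace of $K_P\circ\ad_c$ on $\cE$.

The operator $K_P$ is a smoothing cochain map homotopic to the identity, and $\ad_c$ is a cochain map. For a smoothing endomorphism of an elliptic complex on a closed manifold, the supertrace equals the supertrace on cohomology \cite{AB}. On $H^\bullet(M)\otimes(\Pi\mathfrak a\oplus\mathfrak a^*)$ the latter is $-2\chi(M)\operatorname{tr}_{\mathfrak a}(\ad_c)$. This is nonzero for some $c$, a contradiction.
\end{proof}

\begin{thebibliography}{BGWW}

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes I}, Ann. of Math. 86 (1967).

\bibitem[AKSZ]{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A 12 (1997).

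\bibitem[AS]{AS} S.~Axelrod and I.~M.~Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. 39 (1994).

\bibitem[BGWW]{BGWW} P.~Bomans, N.~Garner, B.~R.~Williams and J.~Wu, \emph{Unravelling the holomorphic twist II: anomalies and extended supersymmetry}, arXiv:2509.16737.

\bibitem[BK]{BK} K.~Budzik and J.~Kulp, \emph{Loop corrected supercharges from holomorphic anomalies}, arXiv:2512.07771.

\bibitem[Co1]{CosBook} K.~Costello, \emph{Renormalization and Effective Field Theory}, Amer. Math. Soc., 2011.

\bibitem[Co2]{CosSUSY} K.~Costello, \emph{Notes on supersymmetric and holomorphic field theories in dimensions 2 and 4}, arXiv:1111.4234.

\bibitem[CG]{CG2} K.~Costello and O.~Gwilliam, \emph{Factorization Algebras in Quantum Field Theory, Volume 2}, Cambridge Univ. Press, 2021.

\bibitem[CS]{CS} K.~Costello and C.~Scheimbauer, \emph{Lectures on mathematical aspects of (twisted) supersymmetric gauge theories}, arXiv:1401.2676.

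\bibitem[EG]{EG} C.~Elliott and O.~Gwilliam, \emph{Framed $\mathbb E_n$-algebras from quantum field theory}, arXiv:2204.03702.

\bibitem[EGW]{EGW} C.~Elliott, O.~Gwilliam and B.~R.~Williams, \emph{Higher deformation quantization for Kapustin--Witten theories}, arXiv:2108.13392.

\bibitem[ESW]{ESW} C.~Elliott, P.~Safronov and B.~R.~Williams, \emph{A taxonomy of twists of supersymmetric Yang--Mills theory}, arXiv:2002.10517.

\bibitem[Ge]{Get} E.~Getzler, \emph{Pseudodifferential operators on supermanifolds and the Atiyah--Singer index theorem}, Comm. Math. Phys. 92 (1983).

\bibitem[GSR]{GRS} M.~T.~Grisaru, W.~Siegel and M.~Ro\v cek, \emph{Improved methods for supergraphs}, Nuclear Phys. B 159 (1979).

\bibitem[GRW]{GRW} O.~Gwilliam, E.~Rabinovich and B.~R.~Williams, \emph{Quantization of topological-holomorphic field theories: local aspects}, arXiv:2107.06734.

\bibitem[He]{Hepp} K.~Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966).

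\bibitem[KW]{KW} A.~Kapustin and E.~Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007).

\bibitem[Ko]{Kon} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994.

\bibitem[Li]{Li} S.~Li, \emph{Vertex algebras and quantum master equation}, arXiv:1612.01292.

\bibitem[Mn]{Mnev} P.~Mnev, \emph{Discrete BF theory}, arXiv:0809.1160.

\bibitem[SW]{SW} I.~Saberi and B.~R.~Williams, \emph{Superconformal algebras and holomorphic field theories}, arXiv:1910.04120.

\bibitem[St]{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem[VW]{VW} C.~Vafa and E.~Witten, \emph{A strong coupling test of S-duality}, Nuclear Phys. B 431 (1994).

\bibitem[WW]{WW} M.~Wang and B.~R.~Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.

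\bibitem[WY]{WY} M.~Wang and J.~Yan, \emph{Renormalizations in holomorphic field theories on K\"ahler manifolds}, arXiv:2608.00546.

\bibitem[Wi]{Wil} B.~R.~Williams, \emph{Renormalization for holomorphic field theories}, Comm. Math. Phys. 374 (2020).

\end{thebibliography}

\end{document}
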